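\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\un}{\operatorname{un}}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Ent}{\mathsf H}

\title{\bf\Large The Chung--Erd\H{o}s Problem on Unavoidable Hypergraphs
beyond Uniformity Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chung and Erd\H{o}s asked for the largest size $\un_r(n,e)$ of an $r$-graph
contained in every $r$-graph with $n$ vertices and $e$ edges. They found its
order of magnitude for $r=2,3$, and Buci\'c, Dragani\'c, Sudakov and Tran
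found it for $r=4$.

In this paper, we solve the problem for $r=5$ and $r=6$, for all
$e\le\frac12\binom nr$. For every $r\ge5$ we solve it when
$n^{r-1-1/(r-2)}\le e\le\frac12\binom nr$.

We also treat large uniformities. For each real $\alpha\ge1$ and all
$r\ge r_0(\alpha)$, we prove that
\[
 \un_r(n,n^{r-\alpha})=\Theta_r\bigl(n^{1-\alpha/(r-\lfloor\alpha\rfloor)}\bigr).
\]
\end{abstract}

\section{Introduction}

An \textit{$r$-graph} $\Gcal$ is a finite family of $r$-element sets, its
\textit{edges}, and $|\Gcal|$ is their number. An $r$-graph without isolated
vertices is \textit{$(n,e)$-unavoidable} if every $r$-graph with $n$ vertices
and at least $e$ edges contains a copy of it. Let $\un_r(n,e)$ be the largest
size of such an $r$-graph. We write $f\lesssim g$ if $f\le Cg$ for a constant
$C$ depending only on $r$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

Computing $\un_r(n,e)$ amounts to minimizing the Tur\'an number over all
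$r$-graphs of a given size. Chung and Erd\H{o}s posed the following problem in
the 1980s.

\begin{problem}[Chung--Erd\H{o}s \cite{CE1,CE2}]\label{prob}
Determine the order of magnitude of $\un_r(n,e)$.
\end{problem}

They solved it for graphs \cite{CE1} and for $3$-graphs \cite{CE2}, apart from
very dense hosts. The next case was settled in 2021.

\begin{theorem}[Buci\'c--Dragani\'c--Sudakov--Tran \cite{BDST}]\label{thm:BDST}
There is a constant $c>0$ such that
\[
 \un_4(n,e)\asymp
 \begin{cases}
 1,&1\le e\le n^2,\\
 \min\{(e/n^2)^{3/4},\ (e/n)^{1/3}\},&n^2\le e\le n^3,\\
 \min\{e^{4/3}/n^{10/3},\ e^{1/4}\log n/\log(n^4/e)\},&n^3\le e\le c\binom n4.
 \end{cases}
\]
\end{theorem}

One obstacle in higher uniformity was the Tur\'an number of a sunflower with
many petals. Brada\v{c}, Buci\'c and Sudakov \cite{BBS} determined its order
for every $r$. However, sunflowers are optimal in only part of the range of
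$e$, and to our knowledge Problem~\ref{prob} has remained open for every
$r\ge5$. The other candidates belong to the following class, which contains
the generalised stars of \cite{BDST}.

\begin{definition}
An \textit{$r$-forest} is an $r$-partite $r$-graph without isolated vertices,
with parts called \textit{levels} $1,\ldots,r$, in which two edges that agree
on level $j$ also agree on every level $i<j$. After adding a formal root on
level $0$, we regard its edges as the root-to-leaf paths of a tree.
\end{definition}

We show that, for every $r$ and every $e\le n^{r-1/2}$, some $r$-forest is
optimal up to a constant factor. Finding the best forest leads to our main
result.

\begin{theorem}\label{thm:main}
Let $1\le e\le\frac12\binom nr$.
\begin{itemize}
\item[\rm(i)] For $r=5$,
\[
 \un_5(n,e)\asymp
 \begin{cases}
 1,&e\le n^2,\\
 (e/n^2)^{1/3},&n^2\le e\le n^{7/2},\\
 e/n^3,&n^{7/2}\le e\le n^{11/3},\\
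 (e/n)^{1/4},&n^{11/3}\le e\le n^4.
 \end{cases}
\]
\item[\rm(ii)] For $r=6$,
\[
 \un_6(n,e)\asymp
 \begin{cases}
 1,&e\le n^3,\\
 (e/n^3)^{1/3},&n^3\le e\le n^4,\\
 e^{5/6}/n^3,&n^4\le e\le n^{84/19},\\
 (e/n)^{1/5},&n^{84/19}\le e\le n^5.
 \end{cases}
\]
\item[\rm(iii)] For every $r\ge5$,
\[
 \un_r(n,e)\asymp
 \begin{cases}
 (e/n)^{1/(r-1)},&n^{r-1-1/(r-2)}\le e\le n^{r-1},\\
 (e/n^{r-1})(e/n)^{1/(r-1)},&n^{r-1}\le e\le n^{r-1+1/(r^2-r+1)},\\
 e^{1/r}\log n/\log(n^r/e),&e\ge n^{r-1+1/(r^2-r+1)}.
 \end{cases}
\]
\item[\rm(iv)] If $a\ge1$ is an integer and $e=n^{r-\alpha}$ with
$a\le\alpha\le a+1-3(a+1)^2/\sqrt r$, then
\[
 \un_r(n,e)\asymp(e/n^a)^{1/(r-a)}.
\]
\end{itemize}
\end{theorem}

Parts (i)--(iii) solve Problem~\ref{prob} for $r=5,6$, with a density
restriction like the one in Theorem~\ref{thm:BDST}. For $r\ge7$ some ranges of
$e$ remain open. Partial results for $r\ge5$ are discussed in \cite{BDST}, and
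we claim no priority for the outer ranges $e\le n^3$ and $e\ge n^4$ when $r=5$.

Our strategy loosely resembles that of the spectral Hilton--Milner--Frankl theorem of Bu,
Feng, Lu and Lu \cite{BFLL}. They branch on small covers until only a finite
kernel remains to be classified, and they then compare the product layers built
on the possible kernels. Here branching reduces the lower bounds to a problem
about set functions on $r$ points. Product layers over explicit kernels give
the matching upper bounds.

Section~\ref{sec:prelim} develops these set functions, and
Section~\ref{sec:reduction} contains the reductions. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:proof}, leaving the logarithmic
factor to Appendix~\ref{app}.

\section{Entropy preliminaries}\label{sec:prelim}

We may assume that $n$ is large in terms of $r$. Put
\[
 \rho=\frac e{n^r},\qquad
 m_i=\Bigl(\frac e{n^i}\Bigr)^{1/(r-i)}=n\rho^{1/(r-i)},\qquad
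 m_i^+=\max\{1,m_i\}\qquad(0\le i<r).
\]
We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$.

Let $V$ be an $r$-set. A \textit{deficiency function} is a map
$\Delta:2^V\to\mathbb R$ with $\Delta(\emptyset)=0$ and $\Delta(V)=1$ whose
increments
\[
 \delta(x\mid A)=\Delta(A+x)-\Delta(A)\qquad(x\notin A)
\]
are nonnegative and nondecreasing in $A$. We write
$\delta(x)=\delta(x\mid\emptyset)$. The \textit{terms} of an ordering
$v_1,\ldots,v_r$ of $V$ are the numbers $\delta(v_i\mid v_1,\ldots,v_{i-1})$.
They sum to $1$. Expanding $\Delta(A+x+y)-\Delta(A)$ in two ways gives
\begin{equation}\label{eq:exchange}
 \delta(x\mid A+y)\le\delta(x\mid A)+\delta(y\mid A+x).
\end{equation}

Suppose that $(X_v)_{v\in V}$ is a uniformly random edge of an $r$-partite
$r$-graph $\Gcal$ on $n$ vertices, and let $\Ent$ denote Shannon entropy. Since
conditioning does not increase entropy,
\begin{equation}\label{eq:entropy}
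 \Delta(A)=\frac{|A|\log n-\Ent(X_A)}{r\log n-\log|\Gcal|}
\end{equation}
is a deficiency function.

Call $O\subseteq V$ \textit{$\theta$-open} if
$\delta(x\mid V\setminus O)\le\theta$ for all $x\in O$. A union of
$\theta$-open sets is $\theta$-open. We need two ways of finding such sets.

\begin{lemma}\label{lem:pair}
Let $\beta\ge1/2$ and $Z=\{x:\delta(x\mid V-x)>\beta\}$. Every pair contained
in $Z$ or disjoint from $Z$ is $\beta$-open. In particular, any three elements
contain a $\beta$-open pair.
\end{lemma}

\begin{proof}
For a pair disjoint from $Z$ this follows from monotonicity. If $y,z\in Z$ and
$\delta(y\mid V-y-z)>\beta$, then an ordering ending with $y,z$ has two terms
above $1/2$, which is impossible.
\end{proof}

The second way rests on the following theorem. It was applied in a similar
manner by Frankl and F\"uredi \cite{FF} and in \cite{BBS}.

\begin{lemma}[Frankl--Katona \cite{FK}]\label{lem:FK}
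If $D_1,\ldots,D_d$ are subsets, not necessarily distinct, of a set with fewer
than $d$ elements, then $|\bigcap_{j\in J}D_j|=|J|-1$ for some nonempty
$J\subseteq\{1,\ldots,d\}$.
\end{lemma}

\begin{lemma}\label{lem:open}
Suppose that no ordering has more than $\nu$ terms above $\theta$, and let
$U\subseteq V$.
\begin{itemize}
\item[\rm(i)] There are a set $W\subseteq U$ with $|W|\ge|U|-\nu$ and
$\theta$-open sets $O_y\subseteq U$, $y\in W$, such that $O_y\cap W=\{y\}$.
\item[\rm(ii)] If $\nu<d\le|U|-\nu$, then $U$ contains a $\theta$-open set of
size exactly $d$.
\end{itemize}
In particular, any $2d-1$ elements contain a $(1/d)$-open $d$-set.
\end{lemma}

\begin{proof}
Let $Y$ be a maximal subset of $U$ containing no nonempty $\theta$-open set,
and put $W=U\setminus Y$. Starting from $V\setminus Y$, we can add the elements
of $Y$ one at a time so that every increment exceeds $\theta$. Hence
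$|Y|\le\nu$. For $y\in W$, maximality gives a nonempty $\theta$-open set
$O_y\subseteq Y+y$, and this set contains $y$. This proves (i).

For (ii), enlarge $Y$ by dummy elements to a set $Y'$ of size $d-1$. Apply
Lemma~\ref{lem:FK} to the sets $Y'\setminus O_y$ for $d$ elements $y\in W$. The
resulting $J$ satisfies
\[
 \Bigl|\bigcup_{y\in J}O_y\Bigr|=|J|+(d-1)-(|J|-1)=d.
\]
The last assertion is the case $\theta=1/d$, $\nu=d-1$.
\end{proof}

\section{Forest reduction and product layers}\label{sec:reduction}

We first replace an arbitrary unavoidable $r$-graph by a forest. We then
restrict the shape of this forest by embedding it in product layers. Finally,
we give a sufficient condition for a large unavoidable forest to exist.

\subsection{Reduction to forests}

\begin{prop}\label{prop:forest}
If $e\le n^{r-1/2}$, then every $(n,e)$-unavoidable $r$-graph $\Hcal$ contains
an $r$-forest $\Tcal$ with $|\Tcal|\gtrsim|\Hcal|$.
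\end{prop}

\begin{proof}
Let $p=n^{-1/r^2}$. The random graph $G(n,p)$ has at most $n^r$ cliques of
order $r$, and their expected number is
$\binom nrp^{\binom r2}\ge2n^{r-1/2}$. So with probability at least $1/n$ there
are at least $e$ of them, and then they contain a copy of $\Hcal$.

Join two vertices of $\Hcal$ if they lie in a common edge. A subgraph of this
graph with $v\ge1$ vertices and $f$ edges appears in $G(n,p)$ with probability
at least $1/n$. Thus $n^vp^f\ge1/n$, and so $f\le2r^2v$. We can therefore order
the vertices so that each has at most $4r^2$ earlier neighbours.

Independently, give each vertex a uniform level in $\{1,\ldots,r\}$ and, if it
has earlier neighbours, a uniformly chosen one as its parent. Keep an edge
$u_1<\cdots<u_r$ if each $u_j$ has level $j$ and, for $j\ge2$, parent
$u_{j-1}$. The kept edges form an $r$-forest. Each edge is kept with
probability at least $r^{-r}(4r^2)^{1-r}$.
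\end{proof}

For an $r$-forest $\Tcal$ and $0\le i<j\le r$, let $N_{i,j}$ be the largest
number of level-$j$ descendants of a vertex on level $i$. These numbers do not
increase when we pass to a subforest. Moreover,
\begin{equation}\label{eq:N}
 |\Tcal|=N_{0,r},\qquad N_{i,k}\le N_{i,j}N_{j,k},\qquad
 N_{i,j}\le N_{i',j'}\quad(i'\le i<j\le j').
\end{equation}

\subsection{Kernels and product layers}

Our kernels are integer versions of Reed--Solomon codes. Given real numbers
$q_0\ge\cdots\ge q_{t-1}\ge1$, let $\Kcal(q_0,\ldots,q_{t-1})$ be the
$t$-partite $t$-graph with edges
\[
 \{(1,f(1)),\ldots,(t,f(t))\},\qquad
 f(x)=\sum_{b=0}^{t-1}c_bx^b,\quad c_b\in\mathbb Z\cap[0,q_b).
\]

\begin{lemma}\label{lem:kernel}
This kernel has at least $q_0\cdots q_{t-1}$ edges. For $0\le b<t$, the edges
through any $b$ given vertices cover $O_t(q_b)$ vertices.
\end{lemma}

\begin{proof}
Distinct polynomials give distinct edges. Two polynomials through the same $b$
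vertices differ by $gh$, where $g$ is monic of degree $b$ with roots in
$\{1,\ldots,t\}$. By long division, the coefficients of $h$ are bounded linear
combinations of the coefficients of $x^b,\ldots,x^{t-1}$ in $gh$. They are
therefore $O_t(q_b)$, and so are the values of $gh$ on $\{1,\ldots,t\}$.
\end{proof}

The \textit{product layer} of several vertex-disjoint kernels consists of all
unions of one edge from each. A list of nonincreasing sequences of total length
$r$ is \textit{admissible} if every entry lies in
$[1,n^{1-1/(2r)}]\cup\{n\}$, some entry differs from $n$, and the product of
all entries is at least $e$.

\begin{prop}\label{prop:layer}
Fix an admissible list and an $(n,e)$-unavoidable $r$-forest $\Tcal$. There are
a subforest with at least $|\Tcal|/r!$ edges and a partition of the levels
among the sequences with the following property. Each sequence
$(q_0,\ldots,q_{t-1})$ receives $t$ levels $i_1<\cdots<i_t$, and in the
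subforest, with $i_0=0$,
\[
 N_{i_b,i_t}\lesssim q_b\qquad(0\le b<t).
\]
\end{prop}

\begin{proof}
Multiply every entry other than $n$ by a constant $\Lambda$. For large $n$ the
sequences remain nonincreasing, with entries at most $n$. The product layer of
the corresponding kernels has at least $\Lambda e$ edges and at most $Cn$
vertices, where $C\ge1$ depends only on $r$. Take $\Lambda=(2C)^r$. By
averaging, some set of at most $n$ vertices spans at least $e$ edges. Hence the
product layer contains a copy of $\Tcal$.

Each edge of this copy matches the $r$ levels with the $r$ parts of the product
layer. Keep the edges that give the most frequent matching. A vertex on level
$i_b$ determines its ancestors, and so fixes $b$ vertices of its kernel. Now
apply Lemma~\ref{lem:kernel}.
\end{proof}

\subsection{Branching}

In the next proof we branch whenever one coordinate of an edge has few likely
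values given some other coordinates. This loosely resembles the
branching in \cite{BFLL}, and is also close to F\"uredi's homogenization
\cite{Fur}. The random labelling of a tree is a standard device; see, for
example, \cite{KR}.

\begin{prop}\label{prop:branch}
Let $1=L_0\le L_1\le\cdots\le L_r$. Suppose that every deficiency function on
$V$ admits an ordering $v_1,\ldots,v_r$ such that
\begin{equation}\label{eq:criterion}
 \frac{L_j}{L_i}\le n\rho^{\delta(v_j\mid v_1,\ldots,v_i)}
 \qquad\text{whenever }i<j\text{ and }L_i<L_{i+1}.
\end{equation}
Then $\un_r(n,e)\gtrsim L_r$.
\end{prop}

\begin{proof}
Put $\gamma=2^{-r-2}r^{-2}$, $K=8^rr^2$ and $c=r!\,r^{-r}\gamma^{2^rr^3}$.
Define
\[
 d_i=\max\Bigl\{1,\Bigl\lfloor\frac{cL_{i+1}}{KL_i}\Bigr\rfloor\Bigr\},\qquad
 I=\{i:d_i\ge2\},\qquad D_{ij}=d_i\cdots d_{j-1}.
\]
For $i\in I$ and $j>i$ we have $L_i<L_{i+1}$ and $KD_{ij}\le cL_j/L_i$. Let
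$\Tcal$ be the forest in which every vertex on level $i$ has $d_i$ children.
Then $|\Tcal|\gtrsim L_r$. We show that $\Tcal$ is $(n,e)$-unavoidable.

Take an $r$-graph with $n$ vertices and at least $e$ edges. Pass to an
$r$-partite subgraph that keeps a proportion at least $r!\,r^{-r}$ of the
edges, and index its parts by $V$. A \textit{test} is a triple $(A,x,\theta)$
with $A\subset V$, $x\in V\setminus A$ and $\theta=KD_{ij}$ for some $i<j$.
There are at most $2^rr^3$ tests. An edge $E$ is \textit{popular} for this test
if, among the edges agreeing with $E$ on $A$, a proportion greater than
$1/\theta$ also agree with $E$ on $x$.

As long as some unused test has a proportion at least $\gamma$ of popular
edges, keep only those edges and mark the test as used. From then on, edges
that agree on $A$ take fewer than $\theta$ values on $x$. The final subgraph
$\Gcal$ has at least $ce$ edges.

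Let $X$ be a uniform edge of $\Gcal$, and take the ordering given by the
hypothesis for the function \eqref{eq:entropy}. For $i\in I$ and $j>i$, put
$A_i=\{v_1,\ldots,v_i\}$ and $\delta=\delta(v_j\mid A_i)\le1$. Then
\[
 \Ent(X_{v_j}\mid X_{A_i})\ge\log\bigl(n(c\rho)^\delta\bigr)
 \ge\log(cL_j/L_i)\ge\log(KD_{ij}).
\]
So the test $(A_i,v_j,KD_{ij})$ is unused, and the proportion of edges popular
for it is less than $\gamma$.

Consider the rooted tree of depth $r$ whose nodes on level $i$ have $2d_i$
children if $i\in I$, and one child otherwise. Label it from the root down. The
children of a node on level $i$ receive independent labels, distributed as
$X_{v_{i+1}}$ conditioned on the labels above them. Every root-to-leaf path
then carries a uniform edge of $\Gcal$. Call a leaf \textit{bad} if some node
on its path has the same label as another node.

Fix a leaf and condition on its edge. Suppose that this edge is popular for
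none of the tests $(A_i,v_j,KD_{ij})$ with $i\in I$ and $j>i$. Equal labels can
occur only within a level. If a node on level $j$ branches off the path at
level $i$, then $i\in I$, and the node repeats the label on the path with
probability at most $1/(KD_{ij})$. There are at most $2^rD_{ij}$ such nodes.
Hence the leaf is bad with probability at most
\[
 r^2\gamma+r^22^r/K<2^{-r}.
\]
Fix a labelling in which the proportion of bad leaves is less than $2^{-r}$.

Call a node \textit{dead} if it is a bad leaf or if more than half of its
children are dead. Below a dead node on level $i$, a proportion at least
$2^{i-r}$ of the leaves are bad, so the root is not dead. Every node on level
$i<r$ that is not dead has at least $d_i$ children that are not dead. Selecting
them from the root down gives a copy of $\Tcal$ with distinct labels.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

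To apply Proposition~\ref{prop:branch} we need three ordering lemmas. Each
holds for an arbitrary deficiency function on the $r$-set $V$.

\begin{lemma}\label{lem:A}
Let $r\ge5$, $\lambda=1/(r-1)$, $0\le\eta\le\lambda/r$ and
$\beta=(1+(r-1)\eta)/2$. There are distinct $u,y,z\in V$ such that
\begin{itemize}
\item[\rm(a)] $\delta(x\mid u)\le\beta$ for all $x\ne u$;
\item[\rm(b)] $\{y,z\}$ is $\beta$-open;
\item[\rm(c)] $\delta(y)\le\lambda$, $\delta(y\mid u)\le\lambda+\eta$,
$\delta(z)\le\lambda-\eta$ and $\delta(z\mid u)\le\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be as in Lemma~\ref{lem:pair}. Assume first that $Z=\emptyset$, so that
(a) and (b) always hold. We claim that there are $u\ne z$ with
$\delta(z)\le\lambda-\eta$ and $\delta(z\mid u)\le\lambda$. Suppose not. If
some $x$ has $\delta(x)>\lambda-\eta$, then all $r$ terms of an ordering
starting with $x$ exceed $\lambda-\eta\ge1/r$. If there is no such $x$, then
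the last $r-1$ terms of any ordering exceed $\lambda$. Both are impossible.

Fix such $u,z$, and suppose that no triple satisfies (c). Every
$x\notin\{u,z\}$ then has $\delta(x)>\lambda$ or
$\delta(x\mid u)>\lambda+\eta$, and in both cases $\delta(x\mid u)>\lambda$. An
ordering $u,\ldots,z$ gives
\[
 \delta(u)+\delta(z\mid V-z)<1-(r-2)\lambda=\lambda.
\]
Thus any $w\ne z$ can replace $u$ in this argument, and $\delta(w)<\lambda$ for
all $w\ne z$. It follows that $\delta(x\mid w)>\lambda+\eta$ for all distinct
$w,x\in V-z$. An ordering starting with $z,w$ now gives
$\delta(w\mid z)<1-(r-2)(\lambda+\eta)\le\lambda-\eta$. So (c) holds with $z$
in the role of $u$ and any two other elements, a contradiction.

Now assume that $Z\ne\emptyset$. Put
$F(u)=\{y\ne u:\delta(y\mid u)\le\lambda-\eta\}$; any two elements of $F(u)$
satisfy (c). Since $1-\beta=(r-1)(\lambda-\eta)/2$, an ordering with a term
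above $\beta$ has fewer than $(r-1)/2$ other terms above $\lambda-\eta$. As
$r\ge5$, among any $r-2$ of its other terms at least two are at most
$\lambda-\eta$. Applying this to an ordering $u,\ldots,x$, we obtain
\[
 |F(u)-x|\ge2\qquad\text{for all }x\in Z-u.
\]
Hence, if $Z-u\ne\emptyset$, the set $F(u)$ either has at least three elements
or is a pair disjoint from $Z$. By Lemma~\ref{lem:pair}, it contains a
$\beta$-open pair.

Fix $x\in Z$. We are done if some $u\ne x$ satisfies (a). Otherwise, since no
ordering has two terms above $\beta$, we must have $\delta(x\mid w)>\beta$ for
every $w\ne x$, and then $Z=\{x\}$. So $u=x$ satisfies (a). An ordering
starting with $w,x$ shows that $|F(x)|\ge2$, and any pair in $F(x)$ is disjoint
from $Z$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $r=6$ and $1/5\le\lambda\le1/3$. There is an ordering $v_1,\ldots,v_6$ for
which $\delta(v_j\mid v_1,\ldots,v_i)$ has the following upper bounds:
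\[
\begin{array}{c|ccc}
 &j=2,3&j=4&j=5,6\\ \hline
 i=1&1/2&1/3&\lambda\\
 i=3& &2/3-\lambda&1/3\\
 i=4& & &1/2
\end{array}
\]
\end{lemma}

\begin{proof}
Call $(u,R)$ \textit{suitable} if $R\subseteq V-u$ is a $(1/3)$-open triple,
$\delta(x\mid u)\le\lambda$ for $x\in R$, and $\delta(x\mid u)\le1/2$ for all
$x\ne u$. A suitable pair gives the required ordering: put $u$ first and $R$
last, ending with a $(1/2)$-open pair from Lemma~\ref{lem:pair}.

Choose $x_1,\ldots,x_6$ greedily, so that $x_i$ maximizes
$\delta(\,\cdot\mid x_1,\ldots,x_{i-1})$, and let $\delta_1,\ldots,\delta_6$ be
the terms. By monotonicity,
\begin{equation}\label{eq:greedy}
 \delta(x_j\mid x_1,\ldots,x_i)\le\min\{\delta_{i+1},\ldots,\delta_j\}
 \qquad(i<j).
\end{equation}
We have $\delta(x\mid x_1)\le\delta_2$ for $x\ne x_1$, and \eqref{eq:exchange}
gives $\delta(x\mid x_6)\le\delta_1+\delta_6$ for $x\ne x_6$. If either bound
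is at most $\lambda$, Lemma~\ref{lem:open} with $d=3$ yields a suitable pair.
We may therefore assume that
\[
 \delta_2>\lambda\quad\text{and}\quad\delta_1+\delta_6>\lambda,
 \qquad\text{so that}\qquad\delta_3+\delta_4+\delta_5<3/5.
\]

Suppose that $\delta_2>1/2$. Then $\delta_3+\delta_4+\delta_5<3/10$, and we use
the ordering $x_3,x_1,x_2,x_4,x_5,x_6$. By \eqref{eq:exchange},
$\delta(x_j\mid x_3)\le\delta_1+\delta_3<1/2$ for $j=1,2$. The other bounds
follow from $\delta_4,\delta_5<3/10$ and from
$\delta(x_j\mid x_1,x_2,x_3)\le\min\{\delta_4,\delta_5\}<3/20$ for $j=5,6$.

Now let $\delta_2\le1/2$. If $\delta_4>2/3-\lambda$, then
$\delta_3+\delta_6<1/3$ and $\delta_3<1/3-\lambda<\lambda$. For
$x\in R=\{x_3,x_4,x_5\}$, inequalities \eqref{eq:exchange} and
\eqref{eq:greedy} give
\[
 \delta(x\mid x_1,x_2,x_6)\le\delta_3+\delta_6,\qquad
 \delta(x\mid x_1)\le\delta_3.
\]
So $(x_1,R)$ is suitable. If $\delta_5>1/2$, then $\delta_4<1/10$ and
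$(x_1,\{x_4,x_5,x_6\})$ is suitable. In the remaining case,
$\delta_4\le2/3-\lambda$ and $\delta_5\le1/2$. The greedy ordering itself then
works, by \eqref{eq:greedy} and $\delta_3+\delta_4+\delta_5<3/5$.
\end{proof}

\begin{lemma}\label{lem:C}
Let $a\ge1$ and $s\ge(a+1)^2$ be integers, let $r\ge4s^2$, and put
$\lambda=1/(r-a)$. There are sets $A\subset B\subset V$ and
$P\subset V\setminus B$, with $|A|=a$, $|B|=\lfloor r/2\rfloor$ and $|P|=a+1$,
such that
\begin{itemize}
\item[\rm(a)] $V\setminus A$ and $P$ are $\frac1{a+1}$-open, and $V\setminus B$
is $\frac1s$-open;
\item[\rm(b)] $\delta(y\mid A)\le\lambda$ for all $y\in P$.
\end{itemize}
\end{lemma}

\begin{proof}
Call an $a$-set $A$ \textit{closed} if $V\setminus A$ is $\frac1{a+1}$-open.
Closed sets exist, by Lemma~\ref{lem:open}(ii) with $\nu=a$ and $d=r-a$. Put
$F(A)=\{y\notin A:\delta(y\mid A)\le\lambda\}$.

Suppose first that $|F(A)|\ge2s-1$ for some closed $A$. By
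Lemma~\ref{lem:open}, $F(A)$ contains a $\frac1s$-open $s$-set $O$, and $O$
contains a $\frac1{a+1}$-open $(a+1)$-set $P$. The same lemma with $\nu=s-1$
gives a $\frac1s$-open set $O'\subseteq V\setminus(A\cup O)$ of size
$\lceil r/2\rceil-s$. Take $B=V\setminus(O\cup O')$.

Suppose next that $|F(A)|\le2s-2$ for every closed $A$. Put $\gamma=2s\lambda$,
and note that $\gamma\le1/s\le(a+1)^{-2}$. Let $A$ be closed and $x\notin A$.
In an ordering with $A$ first and $x$ last, at least $r-a-2s+1$ of the
intermediate terms exceed $\lambda$. Therefore
\begin{equation}\label{eq:tame}
 \Delta(A)+\delta(x\mid V-x)\le\gamma.
\end{equation}
In particular, $\delta(v)\le\gamma$ for every $v\in V$. Let $A'$ be an $a$-set
disjoint from $A$. Adding its elements one at a time in \eqref{eq:exchange}, we
get $\delta(v\mid A')\le(a+1)\gamma\le1/(a+1)$ for $v\notin A'$. So $A'$ is
also closed. Applying \eqref{eq:tame} to both sets gives
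$\delta(x\mid V-x)\le1/s$ for every $x\in V$. Hence (a) holds for any choice of
sets, and it suffices to find new disjoint sets $A,P$ satisfying (b).

Apply Lemma~\ref{lem:open}(i) with $U=V$, $\theta=\lambda$ and $\nu=r-a-1$, so
that $|W|\ge a+1$. If some $O_y$ has more than $a$ elements, choose
$P\subseteq O_y$ and $A\subseteq W-y$. Otherwise the union of $a+1$ of the sets
$O_y$ is $\lambda$-open and has between $a+1$ and $a(a+1)$ elements. Choose $P$
inside this union and $A$ outside it.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We begin with five lower bounds. Each follows from
Proposition~\ref{prop:branch} for a suitable sequence $L=(L_1,\ldots,L_r)$.

First let $r\ge5$ and $e\ge n^{r-3}$. Take $L=(1,\ldots,1,m_{r-3},m_{r-3},m_{r-3})$
and put a $(1/3)$-open triple last. Since $m_{r-3}=n\rho^{1/3}$, this gives
\begin{equation}\label{eq:low1}
 \un_r(n,e)\gtrsim m_{r-3}.
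\end{equation}

Next let $r\ge5$ and $e\ge n^{r-2}$. Put $S=\min\{m_{r-2}^2,m_1\}$ and
$L=(1,\sqrt S,\ldots,\sqrt S,S,S)$. Use the ordering $u,\ldots,y,z$ from
Lemma~\ref{lem:A} with $\eta=0$. Since $\sqrt S\le n\rho^{1/2}$ and
$S\le n\rho^{1/(r-1)}$, condition \eqref{eq:criterion} holds. Thus
\begin{equation}\label{eq:low2}
 \un_r(n,e)\gtrsim\min\{e/n^{r-2},\ m_1\}.
\end{equation}

Now let $r\ge5$ and $e\ge n^{r-1}$. With $\lambda=1/(r-1)$, define
$\eta\in[0,\lambda/r]$ by $k=\rho^{-\eta}=\min\{n\rho,\rho^{-\lambda/r}\}$. Put
\[
 S=km_1=n\rho^{\lambda-\eta},\qquad L=(k,\sqrt S,\ldots,\sqrt S,m_1,S).
\]
This sequence is nondecreasing because $k\le n\rho\le m_1$. Again use the
ordering $u,\ldots,y,z$ from Lemma~\ref{lem:A}. Condition \eqref{eq:criterion}
holds for $(i,j)=(0,1)$ and $(r-1,r)$, since $k\le n\rho$. For $i\le1$ and
$j\ge r-1$ it follows from part (c) of the lemma. Every other ratio in
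\eqref{eq:criterion} is at most $\sqrt S$. These cases follow from (a) and (b),
because
\[
 (n\rho^\beta)^2=n\rho\cdot n\rho^{(r-1)\eta}\ge n\rho^{\lambda-\eta}=S.
\]
Hence
\begin{equation}\label{eq:low3}
 \un_r(n,e)\gtrsim\min\{m_{r-1}m_1,\ m_0\}.
\end{equation}

For $r=6$ and $e\ge n^4$, write $S=\min\{m_3m_4,m_1\}=n\rho^\lambda$. Since
$m_3\le S\le m_1$, we have $1/5\le\lambda\le1/3$. Put $k=S/m_3$ and
$L=(1,k,k,m_3,S,S)$. Here $1\le k\le n\rho^{1/2}\le m_3$ and
$m_3/k=n\rho^{2/3-\lambda}$. So the table in Lemma~\ref{lem:B} gives
\eqref{eq:criterion}, and
\begin{equation}\label{eq:low4}
 \un_6(n,e)\gtrsim\min\{e^{5/6}/n^3,\ m_1\}.
\end{equation}

Under the hypothesis of (iv) we have $\sqrt r\ge3(a+1)^2$. Thus
$s=\lfloor\sqrt r/2\rfloor$ satisfies $s\ge\sqrt r/3\ge(a+1)^2$ and
$s\ge3(a+1)$. Put $k=n^{\alpha/s}$, so that $k^2\le n^{2/3}\le m_a$. The bound
$\alpha\le a+1-(a+1)^2/s$ gives $\alpha(\frac1s+\frac1{a+1})\le1$. Consequently
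\[
 k\le n\rho^{1/(a+1)},\qquad m_a/k\le n\rho^{1/s},\qquad m_a=n\rho^{1/(r-a)}.
\]
Take $A,B,P$ from Lemma~\ref{lem:C}, and order $V$ in the four blocks $A$,
$B\setminus A$, $V\setminus(B\cup P)$, $P$. Let $L_j$ equal $1$, $k$, $m_a/k$
and $m_a$ on the positions of these blocks, respectively. Then
\eqref{eq:criterion} holds, and
\begin{equation}\label{eq:low5}
 \un_r(n,e)\gtrsim m_a.
\end{equation}

The bounds \eqref{eq:low1}--\eqref{eq:low5} give every nonconstant lower bound
in the theorem, apart from the factor $\log n/\log(1/\rho)$ in (iii). This
factor is at most $10$ unless $\rho>n^{-1/10}$, a case treated in
Appendix~\ref{app}.

\medskip
We turn to the upper bounds. Let $\Hcal$ be $(n,e)$-unavoidable, and suppose
first that $e\ge n^{r-1/2}$. Embedding $\Hcal$ in the smallest complete
$r$-graph with at least $e$ edges shows that it has $v\lesssim e^{1/r}$
vertices. It also lies in a uniformly random $r$-graph with $n$ vertices and
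$\lceil e\rceil$ edges, so
$n^v\bigl(\lceil e\rceil/\binom nr\bigr)^{|\Hcal|}\ge1$. Therefore
$|\Hcal|\lesssim e^{1/r}\log n/\log(1/\rho)$.

Now let $e\le n^{r-1/2}$. By Proposition~\ref{prop:forest}, it suffices to
bound the size of an unavoidable forest $\Tcal$. We apply
Proposition~\ref{prop:layer} a bounded number of times, replacing $\Tcal$ by
the resulting subforest each time. Earlier estimates remain valid. Every list
below is padded to total length $r$ with one-term sequences $(n)$, and is then
admissible. We use \eqref{eq:N} throughout.

Apply the sequence with $i$ entries $n$ followed by $r-i$ entries $m_i^+$, and
the sequence with $t$ entries $m_{r-t}^+$. These give
\begin{equation}\label{eq:basic}
 N_{i,r}\lesssim m_i^+\quad(0\le i<r),\qquad
 N_{0,t}\lesssim m_{r-t}^+\quad(1\le t<r).
\end{equation}
Hence $|\Tcal|\lesssim m_0$ and $|\Tcal|\lesssim m_t^+m_{r-t}^+$ for
$1\le t<r$. The choices $t=1$ and $t=a$ complete (iii) and (iv), including the
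last lines of (i) and (ii). The choice $t=\lfloor r/2\rfloor$ proves (i) and
(ii) for $e\le n^3$.

Let $r=5$ and $n^3\le e\le n^{11/3}$. We need
$|\Tcal|\lesssim\max\{m_2,m_3^2\}$. By \eqref{eq:basic},
\[
 N_{0,1},N_{4,5}\lesssim1,\qquad N_{0,2},N_{3,5}\lesssim m_3,\qquad
 N_{2,5}\lesssim m_2.
\]
The sequence $(m_3^2,1)$ gives levels $1\le i<j$ with $N_{0,j}\lesssim m_3^2$
and $N_{i,j}\lesssim1$. If $j\ge4$, then
$|\Tcal|\le N_{0,4}N_{4,5}\lesssim m_3^2$. If $i=1$, then
$|\Tcal|\le N_{0,1}N_{1,2}N_{2,5}\lesssim m_2$. Otherwise $(i,j)=(2,3)$, and
$|\Tcal|\le N_{0,2}N_{2,3}N_{3,5}\lesssim m_3^2$. This proves (i).

Finally, let $r=6$ and $n^3\le e\le n^{84/19}$. With $\tau=m_4^+$, we need
$|\Tcal|\lesssim\tau m_3$. By \eqref{eq:basic},
\[
 N_{0,1},N_{5,6}\lesssim1,\qquad N_{0,2},N_{4,6}\lesssim\tau,\qquad
 N_{0,3},N_{3,6}\lesssim m_3.
\]
Apply the list consisting of two copies of $(n,n,\tau)$. One copy receives at
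least two of the levels $1,2,3$, so $N_{2,3}\lesssim\tau$ or
$N_{3,4}\lesssim\tau$. If $e\le n^4$, then $\tau=1$, and we conclude from
\[
 |\Tcal|\le\min\{N_{0,2}N_{2,3}N_{3,6},\ N_{0,3}N_{3,4}N_{4,6}\}.
\]

Suppose that $e\ge n^4$. Since $e\le n^{9/2}$, we have $\tau^2\le m_3$. The
sequence $(\tau^2,1)$ gives levels $1\le i<j$ with $N_{0,j}\lesssim\tau^2$ and
$N_{i,j}\lesssim1$. If $j\ge4$, then $|\Tcal|\lesssim\tau^3\le\tau m_3$. If
$(i,j)=(2,3)$, then $|\Tcal|\le N_{0,2}N_{2,3}N_{3,6}\lesssim\tau m_3$. So we
may assume that $i=1$, and hence $N_{0,2}\lesssim1$. The same product now
settles the case $N_{2,3}\lesssim\tau$, so we may also assume that
$N_{3,4}\lesssim\tau$.

Apply the sequence $(\tau m_3,m_3,m_3/\tau)$, and let $i_1<i_2<i_3$ be its
levels.
\begin{itemize}
\item If $i_3\ge5$, then $|\Tcal|\le N_{0,5}N_{5,6}\lesssim\tau m_3$.
\item If $i_3=4$, then $i_1\le2$ and $N_{2,4}\lesssim m_3$. Thus
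$|\Tcal|\le N_{0,2}N_{2,4}N_{4,6}\lesssim\tau m_3$.
\item If $i_3=3$, then $N_{2,3}\lesssim m_3/\tau$. Thus
$|\Tcal|\le N_{0,2}N_{2,3}N_{3,4}N_{4,6}\lesssim\tau m_3$.
\end{itemize}
This proves (ii).
\end{proof}

\begin{remark}
For $r=5,6$ and fixed $x<r$, we have $\un_r(n,n^x)=\Theta(n^{\sigma_r(x)})$,
where $\sigma_r$ is continuous and piecewise linear. Table~\ref{tab} lists its
transition points. After the last one, $\sigma_r(x)=x/r$.
\end{remark}

\begin{table}[htbp]
\centering
\caption{The transition points of $\sigma_5$ and $\sigma_6$.}\label{tab}
\begin{tabular}{c|ccccc}
\hline
$x$&$2$&$7/2$&$11/3$&$4$&$85/21$\\
$\sigma_5(x)$&$0$&$1/2$&$2/3$&$3/4$&$17/21$\\ \hline
$x$&$3$&$4$&$84/19$&$5$&$156/31$\\
$\sigma_6(x)$&$0$&$1/3$&$13/19$&$4/5$&$26/31$\\ \hline
\end{tabular}
\end{table}

\section{Concluding remarks}

Two features of the answer are absent from Theorem~\ref{thm:BDST}. For $r=5$,
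the exponent is not concave between the consecutive integers $3$ and $4$. For
$r=6$, a single sunflower is optimal throughout $n^3\le e\le n^4$, although
sunflowers are not optimal in the corresponding range for $r=4$. The reason is
the product of two linear triple systems, which we used through the list
$(n,n,1),(n,n,1)$.

The constant $3(a+1)^2/\sqrt r$ in part (iv) has not been optimized.
Propositions~\ref{prop:forest}, \ref{prop:layer} and \ref{prop:branch} hold in
every uniformity, but we do not know whether the bounds they give always match.
The first case to examine is $r=7$ with $n^4<e<n^{29/5}$.

\appendix

\section{The logarithmic factor}\label{app}

We prove that $\un_r(n,e)\gtrsim e^{1/r}\log n/\log(1/\rho)$ for $r\ge5$ and
$n^{-1/10}\le\rho\le1/2$. As in \cite{CE2,BDST}, we use disjoint complete
$r$-partite $r$-graphs. Put
\[
 \ell=\lceil n^{3/4}\rceil,\qquad
 t=\Bigl\lfloor\frac{\log n}{10\log(1/\rho)}\Bigr\rfloor,\qquad
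 q=\Bigl\lfloor\frac{e^{1/r}}{10\ell}\Bigr\rfloor.
\]
Then $1\le t\le\log n$ and $1\le q\le n^{1/4}$.

Let $\Gcal$ have $n$ vertices and at least $e$ edges. For $i=1,\ldots,q$ we
find disjoint sets $A_i,B_i,C_i$, of sizes $r-2$, $t$ and $2\ell$, such that
$A_i+b+c\in\Gcal$ for all $b\in B_i$ and $c\in C_i$. We also require the sets
$A_i\cup B_i$ to be pairwise disjoint, and likewise the sets $C_i$.

At each step, only $o(e)$ edges meet an earlier set $A_j\cup B_j$, and at most
$e/5^r$ edges lie inside the union $C$ of the earlier sets $C_j$. Write each of
the remaining edges, of which there are at least $e/2$, as $A+b+c$ with
$c\notin C$. Some $(r-2)$-set $A_i$ occurs with at least $\rho n^2$ pairs
$(b,c)$. By convexity, some $t$-set $B_i$ of vertices $b$ has at least
\[
 n\binom{\rho n}t\Big/\binom nt\ge n(\rho/2)^t\ge n\rho^{2t}\ge n^{4/5}\ge2\ell
\]
common partners $c$. Choose $C_i$ among them.

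The union of all the sets $A_j\cup B_j$ has fewer than $\ell$ vertices. Remove
it from each $C_i$. This leaves $q$ vertex-disjoint copies of the complete
$r$-partite $r$-graph with part sizes $1,\ldots,1,t,\ell$. Their union has
$qt\ell\gtrsim e^{1/r}\log n/\log(1/\rho)$ edges, as required.

\end{document}
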